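\documentclass[aps,prd,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\wb}{\bar w}

\begin{document}

\title{Constraining both gluon Sivers functions at the few-MeV level\\ with midrapidity and backward $A_N$ data at RHIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working at leading order in collinear twist-three factorization, we show that the single spin asymmetries measured at RHIC for midrapidity pions and for backward jets separate the $f$-type and $d$-type gluon Sivers functions. For the associated mean transverse momenta per gluon, taken to be independent of $x$, we obtain $\kappa^f=-0.1\pm2.0$~MeV and $\kappa^d=-3.5\pm3.0$~MeV. The errors include an allowance for the quark Sivers functions; soft-fermion poles and twist-three fragmentation are neglected. They are more than ten times smaller than those of the heavy-flavor determination based on the same ansatz. We also update the estimate of D'Alesio, Murgia and Pisano~\cite{DMP} in the generalized parton model, and find that the data no longer call for a positive gluon Sivers function.
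\end{abstract}

\maketitle

\section{Introduction and formalism}

The Sivers function~\cite{Sivers} describes a sideways displacement of the parton momenta in a transversely polarized proton. It is established for quarks, whereas for gluons even its order of magnitude is uncertain. There are in fact two gluon Sivers functions (GSFs), called $f$-type and $d$-type after the two ways of coupling three gluons to a color singlet~\cite{BM}. The first is even under charge conjugation and enters the Burkardt sum rule~\cite{Burkardt}. The second is odd.

A convenient measure of their size is the mean displacement per parton,
\be
\kappa_a(x)=M_p\,\frac{\Delta^N\! f^{(1)}_{a/p^\uparrow}(x)}{f_{a/p}(x)}
=-M_p\,\frac{f_{1T}^{\perp(1)a}(x)}{f_{a/p}(x)}\,,
\ee
with future-pointing gauge links for quarks. For gluons we write $\kappa^f$ and $\kappa^d$. Up to sign conventions, $\kappa_a f_{a/p}=g\,T_a(x,x)/2$, where $T_a$ is the twist-three correlator as normalized in Ref.~\cite{KQVY}; see also Ref.~\cite{BMP}.

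Following an earlier bound~\cite{ADMM}, D'Alesio, Murgia and Pisano~\cite{DMP} estimated the GSF from midrapidity $\pi^0$ data in the generalized parton model (GPM), which contains a single GSF. They found it positive. Their SIDIS2 solution corresponds to
\be
\kappa_g(x)\simeq35\,x^{0.8}(1-x)^{1.4}\ {\rm MeV},
\label{old1}
\ee
that is, 2--5~MeV for $0.03<x<0.1$. Initial and final state interactions were later added to the model, together with $D$-meson data~\cite{CGI}. Equations~(31) and (34) of that paper give the indicative ranges
\be
-4\ {\rm MeV}\lesssim\kappa^f\lesssim18\ {\rm MeV},\qquad|\kappa^d|\lesssim55\ {\rm MeV}.
\label{old2}
\ee

The QCD framework appropriate to these single-scale processes is collinear twist-three factorization~\cite{QS,KQVY06}. The best direct determination in that framework known to us comes from heavy-flavor electrons at PHENIX~\cite{HF}. With $T_G^{(f,d)}(x,x)=\lambda_{f,d}\,f_{g/p}(x)$ it gives $\lambda_f=-0.01\pm0.03$~GeV and $\lambda_d=0.11\pm0.09$~GeV. For $\alpha_s=0.3$, and up to signs, this means
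\be
\kappa^f=10\pm29\ {\rm MeV},\qquad\kappa^d=107\pm87\ {\rm MeV}.
\label{old3}
\ee
A recent global twist-three fit~\cite{PV} also contains gluon terms. They are extracted indirectly, with one parameter of their own and the others inherited from the quarks, so their errors are not comparable with those of a direct measurement.

Light hadrons and jets are measured much more precisely than heavy flavors. The three-gluon contribution to their asymmetry was computed by Beppu, Kanazawa, Koike and Yoshida~\cite{BKKY} (see also Ref.~\cite{CY}). They compared two models with pion data, without a fit, and judged the midrapidity data of the time to be of little use. The connection between backward asymmetries and $C$-odd exchange is due to Zhou~\cite{Zhou} and to Boer, Echevarria, Mulders and Zhou~\cite{BEMZ}.

Here we turn these ingredients into a determination of both GSFs. We write $A_N$ as an average of simple partonic analyzing powers, which show that midrapidity selects $\kappa^f$ and the backward region $\kappa^d$. This requires correcting one sign in Ref.~\cite{BKKY}. We then use the 2021 PHENIX pion data~\cite{PHENIX} and the negative-$x_F$ jet data of A$_N$DY~\cite{ANDY}. To our knowledge the latter have not entered any previous extraction of the GSF.

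Consider the subprocess $ab\to cd$, where $a$ belongs to the polarized proton and $c$ yields a hadron with momentum fraction $z$, transverse momentum $P_T$ and rapidity $y$. For a jet, $z=1$. We define
\be
w=-\frac{\hat u}{\hat s},\quad \wb=1-w,\quad v=w\wb,\quad \tau=\ln\frac{w}{\wb},\quad
\xi=\frac{P_T\,e^{y}}{z\sqrt s},\quad \bar\xi=\frac{P_T\,e^{-y}}{z\sqrt s}.
\ee
Then $x_a=\xi/w$, $x_b=\bar\xi/\wb$ and $\hat s=P_T^2/(z^2v)$, while $\tau$ is the rapidity difference between $c$ and $d$. With $F_a=xf_{a/p}$, $d\hat\sigma/d\hat t=\pi\alpha_s^2H/\hat s^2$ and $h=v^2H$, the leading-order (LO) cross section is
\be
E\frac{d\sigma}{d^3P}=\frac{\alpha_s^2}{P_T^4}\sum_{a,b,c}\int dz\,z^2D_c(z)\int d\tau\,F_a(x_a)\,F_b(x_b)\,h_{ab\to c}(w).
\label{unp}
\ee
We denote by $\langle\cdots\rangle$ the average over its positive integrand.

The soft-gluon-pole contribution to $\Delta\sigma=(\sigma^\uparrow-\sigma^\downarrow)/2$ has the same form for quarks~\cite{KQVY06,KT} and for each GSF~\cite{KQVY,BKKY}:
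\begin{align}
E\frac{d\Delta\sigma}{d^3P}={}&\frac{\alpha_s^2}{s}\sum_{a,b,c}\int\frac{dz}{z^2}\frac{dx_a}{x_a}\frac{dx_b}{x_b}\,D_c(z)\,f_{b/p}(x_b)\,\delta(\hat s+\hat t+\hat u)\nonumber\\
&\times\frac{2P_T}{-z\hat u}\,H\Big[c_F\Big(1+\frac{\hat u}{\hat t}\Big)-c_I\Big]\Big(1-x_a\frac{d}{dx_a}\Big)\big[\kappa_af_{a/p}\big].
\label{tw3}
\end{align}
The color factors $c_I$ and $c_F$ refer to the attachment of the soft gluon to $b$ and to $c$. They are normalized so that $c_F=1$ in semi-inclusive deep inelastic scattering (SIDIS) and $c_I=1$ in the Drell--Yan process. The first line of Eq.~(\ref{tw3}), multiplied by $f_{a/p}H$, is the cross section~(\ref{unp}). Since $P_T/(-z\hat u)=z\wb/P_T$ and $1+\hat u/\hat t=1/\wb$, the ratio is
\be
P_TA_N=2\,\big\langle z\,\varphi\,(n_a\kappa_a-x_a\kappa_a')\big\rangle,\qquad
\varphi=c_F-\wb\,c_I,\qquad n_a=2-\frac{d\ln F_a}{d\ln x_a}.
\label{master}
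\ee
As a check, take a jet at $y=0$ with $c_F=1$, $c_I=0$ and a common constant $\kappa$. Then $A_N=\kappa\langle n_a+n_b\rangle/P_T$, which is precisely the effect of displacing the spectrum~(\ref{unp}) by $\kappa$.

The color factors for $gq\to gq$ are essential below, so we derive them. Let $A$ and $C$ be the colors of the incoming and outgoing gluons, and let $\hat t$ be the momentum transfer between them. For every helicity configuration the amplitude is proportional to
\be
M^{AC}=\hat u\,T^CT^A+\hat s\,T^AT^C.
\ee
We use $T^CT^C=4/3$, $T^CXT^C=-X/6$ for traceless $X$, and ${\rm Tr}(T^BT^AT^E)=(d+if)^{BAE}/4$. Setting $\hat s=1$, we find
\begin{align}
{\rm Tr}\,[M^{BC\dagger}M^{AC}]&=\tfrac34R\,\delta^{AB},\qquad R=1+w^2-\wb^2/9,\nonumber\\
{\rm Tr}\,[M^{BC\dagger}M^{AC}T^E]&=\tfrac38\,(w^2-\wb^2/9)\,(d+if)^{BAE},\nonumber\\
{\rm Tr}\,[M^{BC\dagger}T^EM^{AC}]&=\tfrac38\,(1-\wb^2/9)\,(d-if)^{BAE}.
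\end{align}
The last two lines are the color charges of the incoming and outgoing quarks. Count every charge as outgoing, which reverses the sign of the first, and write it as $\frac34R\,(-if\,c^f+d\,c^d)^{BAE}$. The charges of the two quarks and of the outgoing gluon must add up to that of the incoming gluon, so $\sum c^f=1$ and $\sum c^d=0$. Therefore
\begin{align}
\text{incoming quark:}\quad&c^f=-c^d=\frac{w^2-\wb^2/9}{2R},\nonumber\\
\text{outgoing quark:}\quad&c^f=c^d=\frac{1-\wb^2/9}{2R},\nonumber\\
\text{outgoing gluon:}\quad&c^f=\frac{1+w^2}{2R},\qquad c^d=-\frac{1-w^2}{2R}.
\label{color}
\end{align}
When the quark is the observed parton, one exchanges $w$ and $\wb$, which turns $R$ into $\bar R=1+\wb^2-w^2/9$.

In the notation of Ref.~\cite{BKKY}, $\hat\sigma^I=4Hc_I$ and $\hat\sigma^F=-4Hc_F$. Equation~(\ref{color}) reproduces Eqs.~(13) and (15)--(17) of the arXiv text of that paper, but gives the opposite sign for its Eq.~(14), the outgoing-quark term. The sign printed there violates $\sum c^f=1$, and it would interchange the roles of the two GSFs at negative $x_F$. Our sign has an independent check: the combinations $H(c_F-c_I)$ coincide with Eqs.~(6), (7), (10) and (11) of Ref.~\cite{CGI}. We have not compared with the explicit expressions of Ref.~\cite{CY}.

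For $gg\to gg$ one has $c_I^f=(1-2v)/[4(1-v)]$, $c_F^f=(1+w^2)/[4(1-v)]$ and $c^d=0$~\cite{BKKY}. The quark-initiated factors are those of Ref.~\cite{KQVY06}. The resulting analyzing powers are listed in Table~\ref{phi}. We keep all channels with a gluon-exchange pole, and drop annihilation, pair creation and identical-quark interference. For example, $gg\to q\bar q$ with three flavors is at most about 3\% of $gg\to gg$.

\begin{table}[h]
\caption{Unpolarized kernels and analyzing powers. The sign of $\varphi^d$ is reversed for antiquarks. In the last two rows $c=1/4$ for $qq'$ or $\bar q\bar q'$, and $c=7/8$ for $q\bar q'$ or $\bar qq'$.\label{phi}}
\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{lccc}
$ab\to c$&$h$&$\varphi^f$, or $\varphi$ for quarks&$\varphi^d$\\ \hline
$gg\to g$&$\frac92(1-v)^3$&$w/2+v/[4(1-v)]$&0\\
$gq\to g$&$\frac12w(1+w^2)R$&$w/2+\wb(1+\wb/9)/(2R)$&$-\wb(1+v+\wb^2/9)/(2R)$\\
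$gq\to q$&$\frac12\wb(1+\wb^2)\bar R$&$w/2+v/(2\bar R)$&$[1+\wb^3-w^2(1+\wb)/9]/(2\bar R)$\\ \hline
$qg\to q$&$\frac12w(1+w^2)R$&$(\wb^2/9-2w-9\wb w^2+\wb^3)/(8R)$&\\
$qg\to g$&$\frac12\wb(1+\wb^2)\bar R$&$\frac98(w+v/\bar R)$&\\
$qq'\to q$&$\frac49w^2(1+w^2)$&$-\frac18-c\,\wb$&\\
$qq'\to q'$&$\frac49\wb^2(1+\wb^2)$&$\frac98-c\,(1+\wb)$&
\end{tabular}
\end{ruledtabular}
\end{table}

Two properties follow. We write $G=F_g$, $Q=\sum_q(F_q+F_{\bar q})$ and $V=\sum_q(F_q-F_{\bar q})$.

First, $\varphi^f\ge w/2$ in all three gluon channels and at all angles. The $f$-type term is thus an average of $\kappa^f-x\kappa^{f\prime}/n_g$ with a positive weight, and no cancellation between channels can hide it. The $d$-type term, by contrast, involves only the valence distribution $V(x_b)$ for jets and neutral pions, and its two channels have opposite signs. It is therefore small at midrapidity.

Second, the situation is reversed for $w\to0$. There $h\varphi^d\to1$ for $gq\to q$ and $h\varphi\to\pm5/9$ for $qq'\to q'$, while all other products $h\varphi$ are $O(w)$. Suppose that the Sivers moments vanish below some $x_0\gg\xi$. In the numerator we may then set $x_b=\bar\xi$ and $|d\tau|=dx_a/x_a$. The identity $\int(dx/x)(2-x\,d/dx)(\kappa F)=2\int dx\,\kappa f$ gives, for backward jets,
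\be
P_TA_N=\frac{4V(\bar\xi)}{U}\Big(K^d+\frac59K^V\Big),\qquad
K^d=\int dx\,\kappa^df_{g/p},\qquad K^V=\sum_q\int dx\,(\kappa_qf_{q/p}-\kappa_{\bar q}f_{\bar q/p}),
\label{back}
\ee
up to terms suppressed by $\xi/x_0$. Here $U=\sum\int d\tau\,F_aF_b\,h$. This relation holds whatever the shape above $x_0$, and is the collinear counterpart of the odderon mechanism of Refs.~\cite{Zhou,BEMZ}.

Finally, we need the analogue of Eq.~(\ref{master}) in the GPM, whose expansion in $k_\perp$ was studied in Ref.~\cite{GK}. Give parton $a$ a transverse momentum $\bm k_\perp$ at fixed $x_a$. This leaves $\hat s$ and $\hat u$ unchanged, and in $\hat t$ it replaces $\bm p_T=\bm P_T/z$ by $\bm p_T-w\bm k_\perp$, at fixed $\xi$. At fixed $\xi$ and $w$, the integrand of Eq.~(\ref{unp}) depends on $p_T$ as $F_b(x_b)/p_T^4$, with $x_b\propto p_T^2$. Its relative change is then $2n_bw\,\bm k_\perp\!\cdot\bm p_T/p_T^2$. The other intrinsic momenta average to zero at this order, so that at leading power
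\be
P_TA_N^{\rm GPM}=2\,\langle z\,w\,n_b\,\kappa_a\rangle.
\label{gpm}
\ee

\section{Analysis and results}

As in Refs.~\cite{CGI,HF}, we first take $\kappa^f$ and $\kappa^d$ independent of $x$. We assume a common $\pi^0$ fragmentation function for the light quarks and set $r=D_q/D_g$; for jets, $r=1$. The channels of Table~\ref{phi} are then flavor blind, and the large $u-d$ quark Sivers function drops out. We describe the remaining quark terms by constant displacements $\kappa^Q$ and $\kappa^V$ of the distributions $Q$ and $V$, which are separated by writing $c=9/16\mp5/16$. Equation~(\ref{master}) becomes
\be
P_TA_N=a_f\kappa^f+a_d\kappa^d+a_Q\kappa^Q+a_V\kappa^V,\qquad a_i=\Big\langle\frac{2zN_i}{U}\Big\rangle,\qquad
N_i=\sum\int d\tau\,n_aF_aF_b\,h\,\varphi^i.
\label{lin}
\ee
In $U$ and $N_i$, channels with an observed quark carry a factor $r$.

For the unpolarized distributions we use the ZEUS-S fit~\cite{ZEUS} at its input scale $\mu^2=7$~GeV$^2$, which is close to $P_T^2$ for the most precise points:
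\begin{align}
G&=1.77\,x^{-0.20}(1-x)^{6.2},\qquad Q-V=0.603\,x^{-0.235}(1-x)^{8.9}(1+6.8x),\nonumber\\
V&=1.69\,x^{0.5}(1-x)^4(1+5.04x)+0.96\,x^{0.5}(1-x)^{5.33}(1+6.2x).
\end{align}
The integrands are smooth and vanish at the kinematic limits, so we replace each integral by its sum over integer $\tau$. These sums have at most ten terms and were evaluated by hand. For instance, at $\xi=\bar\xi=0.03$ and $r=1$, the nodes $\tau=-3,\dots,3$ give
\begin{align}
U&=0.83+9.75+14.90+14.40+14.90+9.75+0.83=65.4,\nonumber\\
N_f&=0.03+1.77+6.25+10.11+12.62+8.81+0.77=40.4.
\label{example}
\end{align}
Half-integer nodes give $U=65.9$, which indicates an accuracy of about 1\%.

\begin{table}[h]
\caption{Integrals at midrapidity, $\bar\xi=\xi$. For $\xi=0.03$ one also has $N_V=0.85\,r$.\label{mid}}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\xi$&$U$&$N_f$&$N_d$&$N_Q$&$2N_f/U$ for $r=\frac12,\,1,\,2$\\ \hline
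0.015&$124+29r$&$83.6+5.6r$&$-1.5+3.1r$&$13.9-5.0r$&1.25, 1.16, 1.04\\
0.03&$50.6+14.8r$&$36.9+3.5r$&$-1.3+2.5r$&$8.8-2.5r$&1.33, 1.24, 1.09\\
0.06&$13.9+6.0r$&$11.5+1.7r$&$-0.9+1.6r$&$4.3-0.9r$&1.47, 1.33, 1.15
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{mid} shows that $2N_f/U$ stays within 20\% of 1.24 when $\xi$ and $r$ each vary by a factor of four. The fragmentation functions therefore enter $a_f$ mainly through $\langle z\rangle$. Since $U$ behaves roughly as $\xi^{-1.5}$, the distribution of $z$ is approximately $z^{3.5}D(z)$. For $D\propto z^\alpha(1-z)^\beta$ this gives $\langle z\rangle=(4.5+\alpha)/(5.5+\alpha+\beta)$, which lies between 0.47 and 0.73 for $|\alpha|\le1$ and $1\le\beta\le3$. We adopt $z=0.5$, near the end that gives the weakest constraint, and $r=1$. At $P_T\simeq3$~GeV and $\sqrt s=200$~GeV this corresponds to $\xi=0.03$.

PHENIX~\cite{PHENIX} measured $A_N$ for $|\eta|<0.35$, which we treat as $y=0$. With statistical and systematic errors added in quadrature, the bins at $P_T=2.58$, 3.42 and 4.40~GeV give
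\be
P_TA_N=0.37\pm0.79,\qquad-1.17\pm1.10,\qquad1.47\pm2.53\ {\rm MeV}.
\ee
Their weighted mean is $-0.06\pm0.62$~MeV. Including the higher bins would move it to $+0.09$~MeV with the same error.

For the A$_N$DY jets~\cite{ANDY}, at $\sqrt s=500$~GeV, we take the center of the acceptance, $y=-3.25$. Then $\bar\xi\simeq|x_F|$, $\xi\simeq1.5\times10^{-3}|x_F|$ and $P_T\simeq19.4\,|x_F|$~GeV. No fragmentation function is needed. The data and the coefficients, computed from the full Eq.~(\ref{lin}), are collected in Table~\ref{all}.

\begin{table}[h]
\caption{Data and coefficients of Eq.~(\ref{lin}).\label{all}}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
&$P_T$ (GeV)&$P_TA_N$ (MeV)&$U$&$a_f$&$a_d$&$a_Q$&$a_V$\\ \hline
$\pi^0$, $y=0$&2--5&$-0.06\pm0.62$&65.4&0.62&0.02&0.10&0.013\\
jet, $x_F=-0.151$&2.93&$-2.76\pm0.50$&179&0.32&0.46&0.054&0.031\\
jet, $x_F=-0.238$&4.62&$0.79\pm1.08$&83.9&0.28&0.77&0.046&0.066\\
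jet, $x_F=-0.335$&6.50&$-2.5\pm3.9$&38.4&0.24&1.10&0.04&0.11\\
jet, $x_F=-0.434$&8.43&$-43.1\pm12.7$&17.0&0.21&1.38&0.03&0.16\\
jet, $x_F=-0.534$&10.4&$-50\pm52$&6.75&0.18&1.58&0.02&0.21
\end{tabular}
\end{ruledtabular}
\end{table}

The jet points scatter more than their errors allow. Taken one at a time, with the other parameters set to zero, they give $\kappa^d=-6.0\pm1.1$, $1.0\pm1.4$, $-2.3\pm3.5$, $-31\pm9$ and $-32\pm33$~MeV. Their mean is $-3.6\pm0.8$~MeV, with $\chi^2\simeq26$ for four degrees of freedom. We do not regard this as a signal, and we multiply all jet errors by the usual scale factor $\sqrt{\chi^2/4}\simeq2.5$. Discarding the bin of lowest $P_T$, where a perturbative treatment is least secure, would give $-0.1\pm2.7$~MeV after the corresponding rescaling.

We now minimize $\chi^2$ over the six rows of Table~\ref{all} at fixed $\kappa^Q$ and $\kappa^V$. With all momenta in MeV, the normal equations are
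\be
\begin{pmatrix}1.077&0.159\\0.159&0.233\end{pmatrix}
\begin{pmatrix}\kappa^f\\ \kappa^d\end{pmatrix}
=-\begin{pmatrix}0.648\\0.826\end{pmatrix}
-\begin{pmatrix}0.174\\0.026\end{pmatrix}\kappa^Q
-\begin{pmatrix}0.030\\0.018\end{pmatrix}\kappa^V.
\ee
The matrix on the left is the inverse covariance matrix, so that
\begin{align}
\kappa^f&=(-0.1\pm1.0)\ {\rm MeV}-0.16\,\kappa^Q-0.02\,\kappa^V,\nonumber\\
\kappa^d&=(-3.5\pm2.2)\ {\rm MeV}-0.07\,\kappa^V,
\label{sol}
\end{align}
with a correlation coefficient of $-0.3$.

For the quark terms we take as a guide the SIDIS fit~\cite{SIDIS} used in Ref.~\cite{DMP}. It gives a total transverse momentum of $-17^{+37}_{-55}$~MeV for $u$ and $d$ quarks and $-14^{+43}_{-66}$~MeV for the sea, with a sum between $-48$ and $10$~MeV. We assign $\kappa^Q=0\pm10$~MeV and $\kappa^V=0\pm30$~MeV. These choices amount to about $\pm60$~MeV for the six or so quarks and antiquarks with $x>0.01$, and $\pm90$~MeV for the three valence quarks. Our main result is then
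\be
\boxed{\;\kappa^f=-0.1\pm1.0_{\rm exp}\pm1.7_{\rm quark}\ {\rm MeV},\qquad
\kappa^d=-3.5\pm2.2_{\rm exp}\pm2.0_{\rm quark}\ {\rm MeV}.\;}
\label{main}
\ee
At two standard deviations, $|\kappa^f|\lesssim4$~MeV and $|\kappa^d|\lesssim10$~MeV. These limits are practically unaffected by the convention for the sign of $A_N$ at negative $x_F$.

The total errors, 2.0 and 3.0~MeV, are about 14 and 29 times smaller than those of Eq.~(\ref{old3}), which was obtained at the same order and with the same ansatz. The largest allowed values are four to six times smaller than in Eq.~(\ref{old2}), where the quark term was treated as negligible. Moving to the corners of Table~\ref{mid} raises the experimental error on $\kappa^f$ by about 20\% at worst, and at most doubles its quark error.

It is important to ask how much depends on the constancy of $\kappa^{f,d}$. The pion data constrain a positive average of $\kappa^f-x\kappa^{f\prime}/n_g$ for any shape, and Eq.~(\ref{example}) shows that most of the weight lies in $0.03\lesssim x\lesssim0.15$. Since $n_g\ge2.2$, a behavior $\kappa^f\propto x^\gamma$ with $0\le\gamma\le1$ weakens the constraint in this window by less than a factor of two. A function with a node in the window could be larger than its average.

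The jets also probe much smaller $x$ than heavy flavors do. To remove this advantage, suppose that the Sivers moments vanish below $x_0=0.01$ and are arbitrary above it. Equation~(\ref{back}) then applies, with $4V/U=0.020$, 0.042, 0.074, 0.11 and 0.16 in the five bins. With the enlarged errors we obtain
\be
K^d+\tfrac59K^V=-67\pm42\ {\rm MeV}.
\ee
Taking $K^V=0\pm90$~MeV and $\int_{0.01}^1dx\,f_{g/p}\simeq7.5$, the mean of $\kappa^d$ over $x>0.01$ is $-9\pm9$~MeV. The error is still an order of magnitude below that of Eq.~(\ref{old3}).

We finally return to the GPM. At $\xi=0.03$ the sums implied by Eq.~(\ref{gpm}) are $N_g=69.6+4.0r$ and $N_Q=5.9+16.8r$. With the same $z$ and $r$ as above, the pion data give
\be
\kappa_g^{\rm GPM}+0.31\,\kappa^Q=-0.05\pm0.55\ {\rm MeV}.
\ee
Averaged with the same weight, Eq.~(\ref{old1}) gives 2.9~MeV. If the quark term is negligible, as Refs.~\cite{DMP,CGI} found for that SIDIS set, this solution is about five standard deviations from the data. It survives only if compensated by $\kappa^Q\simeq-9$~MeV. The pion asymmetry by itself thus no longer favors either sign.

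\section{Conclusions}

We have shown that two existing RHIC measurements probe the two gluon Sivers functions almost independently. At midrapidity the $f$-type contributions of the leading channels add, while the $d$-type ones are small and tend to cancel. In the backward region the $d$-type function couples with full strength to the valence quarks of the unpolarized beam. Together the data give Eq.~(\ref{main}), which improves on the heavy-flavor determination by more than an order of magnitude for both functions. In terms of first moments, and at two standard deviations,
\be
|f_{1T}^{\perp(1)g\,(f)}|\lesssim0.004\,f_{g/p},\qquad|f_{1T}^{\perp(1)g\,(d)}|\lesssim0.01\,f_{g/p}.
\ee

These numbers are LO phenomenological results. Their errors do not cover higher orders, power corrections, the use of one set of parton distributions at a fixed scale, or the dilution of jets by the underlying event. If such effects halved all our coefficients, the errors would still be at least seven times smaller than in Eq.~(\ref{old3}).

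We have also neglected the soft-fermion poles of the quark correlators, which are poorly known, and twist-three fragmentation in pion production, whose GPM counterpart was likewise neglected in Refs.~\cite{DMP,CGI}. Heavy-flavor production is cleaner in this respect. Much larger GSFs would, however, require these terms to cancel them to within about $10^{-3}$ in $A_N$.

Equation~(\ref{sol}) shows where progress can be made. The error on $\kappa^f$ is now dominated by the isoscalar quark Sivers function, which is accessible through the new COMPASS deuteron data~\cite{COMPASS}. The experimental error on $\kappa^d$ is dominated by the scatter of the jet points. A new backward measurement with a precision of $10^{-4}$ would be sensitive to $\kappa^d$ below 1~MeV, and would settle whether the negative values seen by A$_N$DY are real.

\end{document}
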